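\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\weakto}{\rightharpoonup}
\numberwithin{equation}{section}

\begin{document}

\title[Nonradial solutions of scalar field equations]{Nonradial solutions of scalar field equations:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mederski proved that, under the Berestycki--Lions conditions, the equation $-\Delta u=g(u)$ in $\R^N$, $N\geq4$, has a nonradial solution minimizing the energy on the Pohozaev constraint in a class of antisymmetric functions, and infinitely many nonradial solutions if $N\neq5$. We give a short proof of both statements. After a dilation the solutions become critical points of a coercive functional, of a type used by Alves in the radial setting. The first statement then follows from the direct method and a Steiner symmetrization, and the second from Clark's theorem. The odd spheres needed for the latter are obtained from polynomials in a few lines.
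\end{abstract}

\maketitle

\section*{Introduction}
\setcounter{section}{1}

This note concerns the problem
\begin{equation}\label{eq}
-\Delta u=g(u)\quad\hbox{in }\R^N,\qquad u\in H^1(\R^N),\quad N\geq 3,
\end{equation}
where $g$ is subject to the conditions of Berestycki and Lions \cite{BL1,BL2}:
\begin{itemize}
\item[(g0)] $g\in\cC(\R,\R)$ is odd;
\item[(g1)] $g(s)/s$ is bounded near $0$, and $-m:=\limsup_{s\to0}g(s)/s<0$;
\item[(g2)] $\limsup_{s\to\infty}g(s)/s^{2^*-1}\leq0$, where $2^*=\frac{2N}{N-2}$;
\item[(g3)] the primitive $G(s):=\int_0^sg(t)\,dt$ is positive at some $\xi_0>0$.
\end{itemize}
A \emph{solution} is a function $u\in H^1(\R^N)$ with $g(u)\in L^1_{loc}(\R^N)$ that satisfies the equation in the sense of distributions. Such functions are profiles of standing waves of nonlinear Schr\"odinger and Klein--Gordon equations. We write
$$\psi(u):=\int_{\R^N}|\nabla u|^2\,dx,\qquad V(u):=\int_{\R^N}G(u)\,dx,$$
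so that the energy and the \emph{Pohozaev manifold} are
$$J(u):=\tfrac12\psi(u)-V(u),\qquad \cM:=\big\{u\in H^1(\R^N)\setminus\{0\}:\psi(u)=2^*V(u)\big\}.$$

Berestycki and Lions found a positive radial solution, which minimizes $J$ on $\cM$ by \cite{JT}, and infinitely many other radial solutions. Their question about nonradial solutions \cite[Section 10.8]{BL2} was answered for $N\geq4$ by Mederski \cite{Me1}. Our purpose is to give a simpler proof of his results.

Let $N\geq4$ and $2\leq M\leq N/2$. Write $x=(x_1,x_2,x_3)\in\R^M\times\R^M\times\R^{N-2M}$, the last block being absent if $N=2M$, and put $\tau x:=(x_2,x_1,x_3)$. Consider the groups
$$\cO_1:=\cO(M)\times\cO(M)\times\id,\qquad \cO_2:=\cO(M)\times\cO(M)\times\cO(N-2M)$$
and the spaces
$$X_i:=\big\{u\in H^1(\R^N): u\circ\tau=-u,\ u\circ h=u\hbox{ for all }h\in\cO_i\big\},\qquad i=1,2,$$
which are denoted by $X_\tau\cap H^1_{\cO_i}(\R^N)$ in \cite{Me1}. We have $X_2\subset X_1$, and every nonzero element of $X_1$ is nonradial and changes sign. Conditions (g0)--(g3) are assumed throughout.

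\begin{Th}\label{ThMain1}
Let $N\geq4$ and $2\leq M\leq N/2$. Problem \eqref{eq} has a solution $w\in\cM\cap X_2$ with
\begin{equation}\label{eq:main}
J(w)=\inf_{\cM\cap X_2}J=\inf_{\cM\cap X_1}J\geq2\inf_{\cM}J>0.
\end{equation}
\end{Th}

\begin{Th}\label{ThMain2}
If moreover $N-2M\neq1$, then \eqref{eq} has infinitely many solutions in $\cM\cap X_2$.
\end{Th}

Theorem \ref{ThMain1} contains Theorems 1.2 and 1.3(a) of \cite{Me1}, and it shows that the two infima considered there coincide. Theorem \ref{ThMain2} is Theorem 1.3(b) of \cite{Me1}.

The known proofs have to overcome three obstacles: Palais--Smale sequences of $J$ are not known to be bounded, the space $X_1$ is invariant under translations in $x_3$, and one needs odd spheres of every dimension in $X_2\cap\{V>0\}$. In \cite{Me1} these are handled, respectively, by a critical point theory on topological manifolds, by a profile decomposition, and by modifying the construction of \cite[Theorem 10]{BL2}. Jeanjean and Lu \cite{JL} use instead a symmetric monotonicity trick and a decomposition of bounded Palais--Smale sequences. They also show that the inequality $\geq$ in \eqref{eq:main} is strict, a refinement we do not pursue.

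The shortest earlier proof known to us of the existence of a minimizer is in \cite{Me2}. There a minimizing sequence is translated by means of a Lions lemma, its weak limit is shown to be a solution by perturbing the whole sequence, and regularity theory with the Pohozaev identity places the limit on $\cM$. For multiplicity, the shortest route known to us is the scaling method of \cite{HIT} in the abstract form of Ikoma \cite{Ik}, which rests on a deformation lemma under a Palais--Smale--Pohozaev condition. Ji and Luo \cite{JiLuo} have recently used it, with a different group, for $N=5$.

We work with the unconstrained functional
\begin{equation}\label{eq:I}
I(u):=\frac1{2q}\psi(u)^q-V(u),\qquad q:=2^*-1=\frac{N+2}{N-2},
\end{equation}
and remove the three obstacles as follows.
\begin{itemize}
\item $I$ is coercive. An explicit involution sends its nonzero critical points to solutions of \eqref{eq}, and its minimizers to minimizers of $J$ on the Pohozaev manifold (Lemmas \ref{lem:coercive} and \ref{lem:R}).
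\item The set $\{|x_1|>|x_2|\}$ is a cylinder in the $x_3$-direction. Hence one can symmetrize in $x_3$ and keep the antisymmetry (Lemma \ref{lem:sym}), after which no translations are needed.
\item Odd spheres are given by $\xi_0\tanh(nv)$, where $n$ is large and $v$ runs over a sphere of functions that are polynomials on a ball (Lemma \ref{lem:spheres}).
\end{itemize}
Apart from basic facts on Sobolev spaces, Theorem \ref{ThMain1} uses only the P\'olya--Szeg\H{o} inequality. Theorem \ref{ThMain2} uses only Clark's theorem and, for the membership in $\cM$, the classical Pohozaev identity.

Several ingredients come from earlier work. The idea of raising $\psi$ to a power larger than $N/(N-2)$ and rescaling afterwards is due to Alves \cite{Al}. He obtained in this way a positive solution of \eqref{eq} and, by genus theory, infinitely many radial solutions of a zero mass problem in which $G>0$ near the origin. Before that, Lu \cite{Lu} had applied Clark's theorem to radial solutions of Kirchhoff equations in dimensions $N\geq5$; such equations are related to \eqref{eq} by a dilation, see \cite{Az}. The spaces $X_2$ and $X_1$ go back to Bartsch and Willem \cite{BW} and to Lorca and Ubilla \cite{LU}, who treated more special nonlinearities. Symmetrizing a minimizing sequence is classical in the radial case \cite{BL1}, and the proof of Lemma \ref{lem:compact} follows Lions \cite{Li1,Li2}. What we add is the identity \eqref{eq:IJ}, the use of symmetrization in the antisymmetric class, and the construction of the spheres.

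Section \ref{sec:functional} describes the functional $I$, Section \ref{sec:compact} contains the symmetrization and the compactness lemma, and the theorems are proved in Section \ref{sec:proof}.

Finally, the arguments of \cite{Me1,JL} are carried out with $J$ of class $\cC^1$. The functionals $J$ and $I$ are of class $\cC^1$ on $H^1(\R^N)$ whenever
\begin{equation}\label{eq:growth}
|g(s)|\leq C\big(|s|+|s|^{2^*-1}\big)\quad\hbox{for }s\in\R,
\end{equation}
see \cite[Theorem A.VI]{BL1}. Since (g2) is one-sided, it does not imply \eqref{eq:growth}. We say explicitly where \eqref{eq:growth} is used, and we dispense with it in Subsection \ref{sub:general}.

\section{Critical point theory for a coercive functional}\label{sec:functional}

We write $|\cdot|_r$ for the norm of $L^r(\R^N)$, and we fix $\mu:=m/4$ and $p:=2+4/N\in(2,2^*)$. Let $F$ be one of the functions
\begin{equation}\label{eq:F}
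G(s),\qquad G(s)+\mu s^2,\qquad g(s)s+\mu s^2.
\end{equation}
By (g0)--(g2), $F$ is even and continuous, $F\leq0$ near $0$, and $\limsup_{s\to\infty}F(s)/s^{2^*}\leq0$. Hence there is $C$, and for each $\eps>0$ there is $C_\eps$, such that
\begin{equation}\label{eq:Fbound}
F(s)\leq C|s|^{2^*}\quad\hbox{and}\quad F(s)\leq\eps|s|^{2^*}+C_\eps|s|^p\qquad\hbox{for }s\in\R.
\end{equation}
In particular $I:H^1(\R^N)\to(-\infty,\infty]$ is well defined. It is even and $I(0)=0$. Since $(N-2)q=N+2$,
\begin{equation}\label{eq:dilation}
I\big(u(\cdot/t)\big)=\frac{t^{N+2}}{2q}\psi(u)^q-t^NV(u)\qquad\hbox{for }t>0.
\end{equation}

\begin{Lem}\label{lem:coercive}
$I$ is bounded from below, and its sublevel sets are bounded in $H^1(\R^N)$.
\end{Lem}

\begin{proof}
By \eqref{eq:Fbound} and the Sobolev inequality,
$$I(u)\geq\frac1{2q}\psi(u)^q-C\psi(u)^{2^*/2}+\mu|u|_2^2,$$
and $q>2^*/2$.
\end{proof}

For $u\in H^1(\R^N)\setminus\{0\}$ we define
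$$Ru:=u(r\,\cdot),\qquad\hbox{where }r:=\psi(u)^{2/(N-2)}.$$

\begin{Lem}\label{lem:R}
The map $R$ is an involution of $H^1(\R^N)\setminus\{0\}$ that preserves $X_1\setminus\{0\}$ and $X_2\setminus\{0\}$. Moreover:
\begin{itemize}
\item[(i)] $Ru$ solves \eqref{eq} if and only if
\begin{equation}\label{eq:EL}
-\psi(u)^{q-1}\Delta u=g(u).
\end{equation}
\item[(ii)] $Ru\in\cM$ if and only if $\psi(u)^q=2^*V(u)$.
\item[(iii)] If $w\in\cM$, then $J(w)=\psi(w)/N>0$ and
\begin{equation}\label{eq:IJ}
I(Rw)=-\kappa\big(NJ(w)\big)^{-q},\qquad\hbox{where }\kappa:=\frac1{2^*}-\frac1{2q}>0.
\end{equation}
\end{itemize}
\end{Lem}

\begin{proof}
A change of variables gives
\begin{equation}\label{eq:R}
\psi(Ru)=r^{2-N}\psi(u)=\psi(u)^{-1},\qquad V(Ru)=r^{-N}V(u)=\psi(u)^{-2^*}V(u).
\end{equation}
Thus $R(Ru)=(Ru)(r^{-1}\cdot)=u$, and (ii) holds. Dilations preserve $X_i$, and (i) follows from $r^2=\psi(u)^{q-1}$. If $w\in\cM$, then $V(w)=\psi(w)/2^*$. Hence $J(w)=\psi(w)/N$ and, by \eqref{eq:R}, $I(Rw)=\frac1{2q}\psi(w)^{-q}-\frac1{2^*}\psi(w)^{-q}$.
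\end{proof}

\begin{Lem}\label{lem:spheres}
For each $k\geq1$ there is a set $A\subset X_2$, homeomorphic to $S^{k-1}$ by an odd map, such that $\sup_AI<0$.
\end{Lem}

\begin{proof}
Let $B$ be the unit ball of $\R^N$ and $P(x):=|x_1|^2-|x_2|^2$. Let $S$ be the unit sphere of the $k$-dimensional subspace of $X_2$ spanned by the $\cC^1$-functions
$$P(x)\,(1-|x|^2)_+^{\,j+1},\qquad j=1,\dots,k.$$
Each $v\in S$ vanishes outside $B$ and is a nonzero polynomial in $B$, so $v\neq0$ a.e. in $B$. We claim that, for some $n\geq1$,
\begin{equation}\label{eq:tanh}
V\big(\xi_0\tanh(nv)\big)\geq\tfrac12G(\xi_0)|B|\qquad\hbox{for all }v\in S.
\end{equation}
Otherwise, for every $n$ the inequality fails at some $v_n\in S$, and along a subsequence $v_n\to v\in S$ uniformly. Then $|\tanh(nv_n)|\to1$ a.e. in $B$. As $G$ is even, bounded convergence gives $V(\xi_0\tanh(nv_n))\to G(\xi_0)|B|>0$, a contradiction.

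Fix $n$ as in \eqref{eq:tanh}. For $t>0$ the map $v\mapsto\xi_0\tanh(nv(\cdot/t))$ from $S$ to $X_2$ is odd, continuous and injective, hence a homeomorphism onto its image $A$. Since $\psi(\xi_0\tanh(nv))$ is bounded for $v\in S$, \eqref{eq:dilation} and \eqref{eq:tanh} give $\sup_AI<0$ for small $t$.
\end{proof}

We shall apply the following classical result. The Palais--Smale condition for $\Phi$ means that every sequence with $\Phi(u_n)$ bounded and $\Phi'(u_n)\to0$ has a convergent subsequence.

\begin{Th}[{Clark \cite{Cl}; see \cite[Theorem 9.1]{Ra}}]\label{ThClark}
Let $E$ be a real Banach space. Let $\Phi\in\cC^1(E,\R)$ be even and bounded from below, with $\Phi(0)=0$, and let it satisfy the Palais--Smale condition. If $\sup_A\Phi<0$ for a set $A\subset E$ homeomorphic to $S^{k-1}$ by an odd map, then $\Phi$ has at least $k$ distinct pairs of critical points.
\end{Th}

\section{Symmetrization and compactness}\label{sec:compact}

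Averaging with respect to the normalized Haar measure,
$$\Pi_i\vp:=\frac12\int_{\cO_i}\big(\vp\circ h-\vp\circ h\circ\tau\big)\,dh,$$
defines a bounded projection of $H^1(\R^N)$ onto $X_i$ that preserves $\cC_0^\infty(\R^N)$. In particular $X_i\cap\cC_0^\infty(\R^N)$ is dense in $X_i$. Let $u\in X_i$ with $g(u)\in L^1_{loc}(\R^N)$. Since $g$ is odd, neither side of
\begin{equation}\label{eq:weak}
\psi(u)^{q-1}\int_{\R^N}\langle\nabla u,\nabla\vp\rangle\,dx=\int_{\R^N}g(u)\vp\,dx
\end{equation}
changes when $\vp\in\cC_0^\infty(\R^N)$ is replaced by $\Pi_i\vp$. Thus $u$ solves \eqref{eq:EL} as soon as \eqref{eq:weak} holds for all $\vp\in X_i\cap\cC_0^\infty(\R^N)$. This is Palais' principle of symmetric criticality \cite{Pa} in our setting.

Suppose that $N>2M$. For $v\in H^1(\R^N)$ let $v^*(x_1,x_2,\cdot)$ be the symmetric decreasing rearrangement of $|v(x_1,x_2,\cdot)|$ on $\R^{N-2M}$. This is the \emph{Steiner symmetrization} of $|v|$ in $x_3$. The functions $v^*$ and $|v|$ are equimeasurable, and the P\'olya--Szeg\H{o} inequality states that
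\begin{equation}\label{eq:PolyaSzego}
v^*\in H^1(\R^N)\quad\hbox{and}\quad\psi(v^*)\leq\psi(v),
\end{equation}
see \cite[Section 8]{BS} and also \cite{Ca}.

Put $\Omega:=\{x\in\R^N:|x_1|>|x_2|\}$, and define
$$Y:=\begin{cases}X_2&\hbox{if }N-2M\neq1,\\
\{u\in X_2:|u|\hbox{ is nonincreasing in }|x_3|\}&\hbox{if }N-2M=1.\end{cases}$$

\begin{Lem}\label{lem:sym}
Let $u\in X_1$.
\begin{itemize}
\item[(i)] The function $v:=\chi_\Omega u$ belongs to $H^1(\R^N)$, and $\psi(u)=2\psi(v)$, $V(u)=2V(v)$.
\item[(ii)] There is $u^\sharp\in Y$ with $I(u^\sharp)\leq I(u)$.
\end{itemize}
\end{Lem}

\begin{proof}
(i) If $|x_1|=|x_2|$, then $\tau x\in\cO_1x$. Hence every $\vp\in X_1\cap\cC_0^\infty(\R^N)$ vanishes on $\partial\Omega$, and $\chi_\Omega\vp$ is Lipschitz with gradient $\chi_\Omega\nabla\vp$. By density, $v\in H^1(\R^N)$ and $\nabla v=\chi_\Omega\nabla u$. The two identities follow because $|\nabla u|^2$ and $G(u)$ are $\tau$-invariant, and $\R^N$ is the disjoint union of $\Omega$, $\tau\Omega$ and a null set.

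(ii) If $N=2M$, take $u^\sharp:=u$. Otherwise put
$$u^\sharp:=v^*-v^*\circ\tau.$$
The function $v^*$ is $\cO_2$-invariant, so $u^\sharp\in X_2$. It vanishes outside $\Omega$, because the definition of $\Omega$ does not involve $x_3$. Therefore the two terms of $u^\sharp$ are carried by the disjoint sets $\Omega$ and $\tau\Omega$. Thus $|u^\sharp|=v^*+v^*\circ\tau$ is nonincreasing in $|x_3|$, and $u^\sharp\in Y$. By \eqref{eq:PolyaSzego}, equimeasurability and (i),
$$\psi(u^\sharp)=2\psi(v^*)\leq\psi(u),\qquad V(u^\sharp)=2V(v^*)=V(u).$$
Hence $I(u^\sharp)\leq I(u)$.
\end{proof}

\begin{Lem}\label{lem:compact}
Let $(u_n)\subset Y$ be bounded in $H^1(\R^N)$. Then there is $u\in X_2$ such that, along a subsequence, $u_n\weakto u$ in $H^1(\R^N)$, $u_n\to u$ a.e., and
\begin{equation}\label{eq:usc}
\limsup_{n\to\infty}\int_{\R^N}F(u_n)\,dx\leq\int_{\R^N}F(u)\,dx
\end{equation}
for each function $F$ in \eqref{eq:F}.
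\end{Lem}

\begin{proof}
Along a subsequence, $u_n\to u\in X_2$ weakly in $H^1(\R^N)$, strongly in $L^2_{loc}(\R^N)$ and a.e. Put $z_n:=u_n-u$ and $Q(y):=\{x:|x_i-y_i|<1\hbox{ for each block }i\}$.

Fix $k\geq1$. If $|y|$ is large enough, depending only on $k$, then there are $k$ disjoint sets on each of which the integral of $u_n^2$ is at least $\int_{Q(y)}u_n^2\,dx$. Indeed, some $|y_i|$ is large. If that block has dimension at least two, we rotate $Q(y)$ in it. If it has dimension one, then $i=3$, and we shift $Q(y)$ by $0,2,\dots,2(k-1)$ towards $\{x_3=0\}$ and use the monotonicity of $|u_n|$. Hence $\int_{Q(y)}u_n^2\,dx\leq\frac1k\sup_j|u_j|_2^2$ for these $y$ and all $n$, and the same bound holds for $u$. As $k$ is arbitrary and $z_n\to0$ in $L^2_{loc}(\R^N)$,
$$\delta_n:=\sup_{y\in\R^N}\int_{Q(y)}z_n^2\,dx\to0.$$
Tile $\R^N$ by congruent cubes $D$ of diameter one. The H\"older and Sobolev inequalities give
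$$\int_D|z_n|^p\,dx\leq\Big(\int_Dz_n^2\,dx\Big)^{2/N}\Big(\int_D|z_n|^{2^*}dx\Big)^{2/2^*}\leq C\delta_n^{2/N}\int_D\big(|\nabla z_n|^2+z_n^2\big)\,dx.$$
Summing over $D$, we see that $u_n\to u$ in $L^p(\R^N)$.

By \eqref{eq:Fbound}, Fatou's lemma applies to $\eps|u_n|^{2^*}+C_\eps|u_n|^p-F(u_n)\geq0$, and it yields
$$\limsup_{n\to\infty}\int_{\R^N}F(u_n)\,dx\leq\int_{\R^N}F(u)\,dx+\eps\sup_n|u_n|_{2^*}^{2^*}.$$
Letting $\eps\to0$ we get \eqref{eq:usc}.
\end{proof}

\begin{Cor}\label{cor:PS}
If \eqref{eq:growth} holds and $N-2M\neq1$, then $I|_{X_2}$ satisfies the Palais--Smale condition.
\end{Cor}

\begin{proof}
A Palais--Smale sequence $(u_n)\subset X_2=Y$ is bounded by Lemma \ref{lem:coercive}. Take a subsequence and $u$ as in Lemma \ref{lem:compact}, such that also $\psi(u_n)^{q-1}\to\theta\geq0$. By \eqref{eq:growth} and H\"older's inequality, $\int_E|g(u_n)u|\,dx\leq C(|\chi_Eu|_2+|\chi_Eu|_{2^*})$ for every measurable set $E$. Thus Vitali's theorem applies, and $I'(u_n)u\to0$ gives
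$$\theta\psi(u)=\int_{\R^N}g(u)u\,dx.$$
Next, $I'(u_n)u_n\to0$ and \eqref{eq:usc} give
$$\limsup_{n\to\infty}\big(\theta\psi(u_n)+\mu|u_n|_2^2\big)=\limsup_{n\to\infty}\int_{\R^N}\big(g(u_n)u_n+\mu u_n^2\big)\,dx\leq\theta\psi(u)+\mu|u|_2^2.$$
Since $u_n\weakto u$, it follows that $\theta\psi(u_n-u)+\mu|u_n-u|_2^2\to0$. If $\theta>0$, this is convergence in $H^1(\R^N)$. If $\theta=0$, then $u_n\to u$ in $L^2(\R^N)$ and $\psi(u_n)\to0$, so again $(u_n)$ converges in $H^1(\R^N)$.
\end{proof}

\section{Proofs of Theorems \ref{ThMain1} and \ref{ThMain2}}\label{sec:proof}

\subsection{The case of a \texorpdfstring{$\cC^1$}{C1}-functional}
In this subsection we assume \eqref{eq:growth}.

\begin{proof}[Proof of Theorem \ref{ThMain1}]
By Lemmas \ref{lem:coercive} and \ref{lem:spheres}, $c:=\inf_{X_1}I\in(-\infty,0)$. By Lemma \ref{lem:sym}(ii) there is a minimizing sequence in $Y$, and it is bounded. Lemma \ref{lem:compact} with $F=G$ and the weak lower semicontinuity of $\psi$ give $u\in X_2$ with $I(u)=c$. In particular $u\neq0$. Put $w:=Ru\in X_2$.

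The function of $t$ in \eqref{eq:dilation} is minimal at $t=1$, which gives $\psi(u)^q=2^*V(u)$. Hence $w\in\cM$ by Lemma \ref{lem:R}(ii). For any $z\in\cM\cap X_1$ we have $I(Rw)=c\leq I(Rz)$, so $J(w)\leq J(z)$ by \eqref{eq:IJ}. This proves both equalities in \eqref{eq:main}. Lemma \ref{lem:sym}(i) shows that $\chi_\Omega w\in\cM$ and $J(w)=2J(\chi_\Omega w)\geq2\inf_\cM J$; this last step is as in \cite{Me1}. We have $\inf_\cM J>0$ by \eqref{eq:IJ}, because $I$ is bounded from below.

Finally, as a minimizer of the $\cC^1$-functional $I|_{X_1}$, the function $u$ satisfies \eqref{eq:weak} for all $\vp\in X_1$. Thus $u$ solves \eqref{eq:EL}, and $w$ solves \eqref{eq} by Lemma \ref{lem:R}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThMain2}]
By Lemmas \ref{lem:coercive} and \ref{lem:spheres} and Corollary \ref{cor:PS}, Theorem \ref{ThClark} applies to $I|_{X_2}$ for every $k$. Hence $I|_{X_2}$ has infinitely many nonzero critical points, and they solve \eqref{eq:EL}. The injective map $R$ sends them to infinitely many nonzero solutions of \eqref{eq} in $X_2$. These lie in $\cM$ by the Pohozaev identity: if $g$ is continuous and satisfies \eqref{eq:growth}, then $\psi(w)=2^*V(w)$ for every solution $w$ of \eqref{eq}. (See \cite[Section 2]{BL1}; the local boundedness of $w$ required there follows from \cite{BK}.)
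\end{proof}

\subsection{Removing the two-sided growth bound}\label{sub:general}
Suppose now that \eqref{eq:growth} fails.

\begin{proof}[Proof of Theorem \ref{ThMain1}]
Only the last paragraph of the proof above used \eqref{eq:growth}. So it remains to show that the minimizer $u$ solves \eqref{eq:EL}. In the spirit of \cite{BrLi}, we vary $u$ only where it is bounded.

Take an even $\eta\in\cC_0^\infty(\R)$ with $0\leq\eta\leq1=\eta(0)$, and let either $\vp=u$ or $\vp\in X_1\cap\cC_0^\infty(\R^N)$. For $k\geq1$ the function $\eta(u/k)\vp$ belongs to $X_1\cap L^\infty(\R^N)$ and vanishes where $|u|$ is large. We have $G(u)\in L^1(\R^N)$, and $|g(s)|\leq C|s|$ on bounded intervals. By dominated convergence, $t\mapsto I(u+t\eta(u/k)\vp)$ is therefore differentiable, and its derivative vanishes at $0$:
$$\int_{\R^N}g(u)\eta(u/k)\vp\,dx=\psi(u)^{q-1}\int_{\R^N}\Big(\eta(u/k)\langle\nabla u,\nabla\vp\rangle+\frac{\vp}{k}\,\eta'(u/k)|\nabla u|^2\Big)\,dx.$$
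For $\vp=u$ the right-hand side is bounded in $k$, since $s\eta'(s)$ is bounded. The positive part of $g(u)u$ is integrable by \eqref{eq:Fbound}, so Fatou's lemma gives $g(u)u\in L^1(\R^N)$. Hence $g(u)\in L^1_{loc}(\R^N)$. For $\vp\in X_1\cap\cC_0^\infty(\R^N)$ we may now let $k\to\infty$ and obtain \eqref{eq:weak}. Thus $u$ solves \eqref{eq:EL}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThMain2}]
We truncate $g$, following \cite{BL1}. Since \eqref{eq:growth} fails while (g0)--(g2) hold, there is $\xi_1>\xi_0$ with $g(\xi_1)<0$. Let $\tilde g$ be the odd function equal to $g$ on $[0,\xi_1]$ and to $g(\xi_1)$ on $[\xi_1,\infty)$. It satisfies (g0)--(g3) and \eqref{eq:growth}, so the theorem holds for $\tilde g$. If $w\in H^1(\R^N)$ solves $-\Delta w=\tilde g(w)$, then so does $-w$, and testing with $(\pm w-\xi_1)_+$ gives $\psi((\pm w-\xi_1)_+)\leq0$. Hence $|w|\leq\xi_1$. The solutions found for $\tilde g$ therefore solve \eqref{eq} and belong to $\cM\cap X_2$.
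\end{proof}

\begin{Rem}
(a) If the hypotheses of Theorem \ref{ThClark} hold for every $k$, then $\Phi$ has nonzero critical points $u_n\to0$, see \cite[Theorem 1]{Ka}. For $\Phi=I|_{X_2}$ we have $J(Ru_n)=1/(N\psi(u_n))\to\infty$. So the solutions in Theorem \ref{ThMain2} can be chosen with unbounded energies, as was first shown in \cite{JL}.

(b) The proof of Theorem \ref{ThMain2} uses little about the group. Let $N\geq3$, and let $\Gamma\subset\cO(N)$ be a closed subgroup such that $\Gamma y$ is infinite for all $y\neq0$. Let $P\neq0$ be a polynomial with $P\circ h=\sigma(h)P$, where $\sigma(h)=\pm1$, for all $h\in\Gamma$. By compactness of the unit sphere, the maximal number of disjoint unit balls centred on $\Gamma y$ tends to infinity as $|y|\to\infty$. With this $P$ in Lemma \ref{lem:spheres} and unit balls in place of $Q(y)$, the same proof gives infinitely many solutions with $u\circ h=\sigma(h)u$ for $h\in\Gamma$.

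For $\Gamma=\cO(N)$ and $P=1$ these are the radial solutions of \cite{BL2}. If $\R^5$ is identified with the traceless symmetric $3\times3$ matrices, $\Gamma$ consists of the maps $Z\mapsto\pm TZT^{-1}$ with $T\in SO(3)$, and $P=\det$, then one recovers the infinitely many nonradial solutions in $\R^5$ of Ji and Luo \cite{JiLuo}.
\end{Rem}

\end{document}
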